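# The exact threshold in Levin's Wirsing-type inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin asked whether the constant $2d+\epsilon$ in Wirsing's theorem, on approximation by algebraic points of degree at most $d$, can be lowered to $t$ after removing the preimages of rational points under an explicit set of maps $\mathbb P^1\to\mathbb P^1$. He proved this for $t>2d-1$, and for $t>9/2$ when $d=3$. We answer the question for all $d$ and $t$. The answer is positive exactly when $t\le d+1$ or
$$t>T(d)=\max_{\mu\in\mathbb Z_{\ge0}}\frac{(2\mu+1)(d+1-\mu)}{\mu+1}=2d-2\sqrt{2d}+O(1).$$
For $t>T(d)$ we also make the exceptional set in the Ru–Wong theorem explicit.

## 1. Introduction

Let $k$ be a number field and $S$ a finite set of places of $k$. Let $D=P_1+\dots+P_q$ be a sum of distinct points of $\mathbb P^1(k)$; we identify $D$ with its support. For a place $v$ of a number field $K$, put $\|\cdot\|_v=|\cdot|_v^{[K_v:\mathbb Q_v]/[K:\mathbb Q]}$. Let $h$ be the absolute logarithmic height. For $P=(x:y)\in\mathbb P^1(\bar k)\setminus D$ and $P_i=(x_i:y_i)$, set
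$$m_{D,S}(P)=\sum_{i=1}^q\sum_v\log\frac{\max(\|x\|_v,\|y\|_v)\,\max(\|x_i\|_v,\|y_i\|_v)}{\|xy_i-yx_i\|_v},$$
where $v$ runs over the places of $k(P)$ above $S$.

Wirsing's theorem ([W]; see [L1, Theorem 1.3]) says that, for each $\epsilon>0$,
$$m_{D,S}(P)<(2d+\epsilon)h(P)$$
for all but finitely many $P$ with $[k(P):k]\le d$.

Following Levin [L1], let $Z(D,d,t,k)$ be the union of the sets $\phi^{-1}(\mathbb P^1(k))$ over all nonconstant $k$-morphisms $\phi:\mathbb P^1\to\mathbb P^1$ with
$$\deg\phi\le d,\qquad |\phi^{-1}(\{0,\infty\})\cap D|\ge t.$$
Preimages of $S$-units under such a map satisfy $m_{D,S}(P)\ge t\,h(P)-O(1)$. Levin asked whether these maps account for all very good approximations [L1, Question 1.5]. That is, for $t>0$, is the following statement true?

> **Q$(d,t)$.** For all $k$, $S$ and $D$, the inequality $m_{D,S}(P)<t\,h(P)$ holds for all but finitely many $P\in\mathbb P^1(\bar k)\setminus Z(D,d,t,k)$ with $[k(P):k]\le d$.

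### Previous results

Levin proved the following.

* Q$(d,t)$ is true for $t>2d-1$ [L1, Theorem 1.7].
* Q$(d,t)$ is true, for elementary reasons, for $t\le d+1$ [L1, Lemma 4.1].
* Q$(3,t)$ is true for $t>9/2$ and false for $4<t<9/2$ [L1, Theorem 1.8].

To my knowledge these are the best previous results. They leave open Q$(3,9/2)$ and, for every $d\ge4$, the whole range $d+1<t\le 2d-1$. Related work treats points of bounded degree in higher dimension [L2, Z] and nonlinear targets in subgeneral position [HL], but does not address this range.

### New results

For integers $\mu\ge0$ put
$$T_\mu(d)=\frac{(2\mu+1)(d+1-\mu)}{\mu+1}=d+1+\frac{\mu(d-2\mu)}{\mu+1},\qquad T(d)=\max_{\mu\ge0}T_\mu(d).$$

**Theorem 1.** *Let $d\ge1$.*

**(a)** *Let $t>T(d)$, and let $k,S,D$ be arbitrary. For all but finitely many $P$ with $[k(P):k]\le d$ and $m_{D,S}(P)\ge t\,h(P)$, there is a $k$-morphism $\phi:\mathbb P^1\to\mathbb P^1$ with*
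$$\deg\phi=[k(P):k],\qquad \phi(P)\in\mathbb P^1(k),\qquad |\phi^{-1}(\{0,\infty\})\cap D|\ge t. \tag{1}$$

**(b)** *If $d\ge3$, there exist $k,S,D$ and infinitely many $P\notin Z(D,d,d+2,k)$ with $[k(P):k]=d$ and*
$$m_{D,S}(P)>T(d)\,h(P).$$

*Consequently, Q$(d,t)$ is true if and only if $t\le d+1$ or $t>T(d)$.*

The last sentence follows from (a), (b) and [L1, Lemma 4.1]. Indeed, $Z(D,d,t,k)\subset Z(D,d,d+2,k)$ for $t>d+1$, and $T(d)=d+1$ for $d\le2$.

Since $T_\mu(d)=2d+5-2(\mu+1)-\frac{d+2}{\mu+1}$, we have
$$T(d)\le 2d+5-2\sqrt{2d+4},$$
and the two sides differ by $O(d^{-1/2})$. So the saving over Wirsing's constant $2d$ grows like $2\sqrt{2d}$, where Levin's general theorem saves $1$. For $2\le d\le10$ we have $T(d)=3d/2$.

| $d$ | 3 | 4 | 5 | 10 | 11 | 22 | 100 |
|---|---|---|---|---|---|---|---|
| bound in [L1] | $9/2$ | 7 | 9 | 19 | 21 | 43 | 199 |
| $T(d)$ | $9/2$ | 6 | $15/2$ | 15 | $50/3$ | 35 | $1235/7\approx176.4$ |

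The data $k,S,D$ in (b) depend on $d$. For a particular triple $(k,S,D)$ the threshold may be smaller.

Part (a) comes from a theorem on hyperplanes $H_1,\dots,H_q\subset\mathbb P^n$. Write $H_I=\bigcap_{i\in I}H_i$, with $H_\emptyset=\mathbb P^n$. The hyperplanes are in *$d$-subgeneral position* if $\dim H_I\le d-|I|$ whenever $H_I\ne\emptyset$. General position is the case $d=n$. If $H$ is defined by a linear form $\ell$ and $x\in\mathbb P^n(k)\setminus H$, then
$$m_{H,S}(x)=\sum_{v\in S}\log\frac{\|x\|_v}{\|\ell(x)\|_v}+O(1),$$
where $\|x\|_v$ is the maximum norm.

**Theorem 2.** *Let $H_1,\dots,H_q\subset\mathbb P^n$ be hyperplanes over $k$ in $d$-subgeneral position. Let $t>T(d)$ and $C\in\mathbb R$. Then all but finitely many $x\in\mathbb P^n(k)\setminus\bigcup H_i$ satisfying*
$$\sum_{i=1}^q m_{H_i,S}(x)\ge t\,h(x)-C \tag{2}$$
*lie in the linear span of $H_I\cup H_J$ for some disjoint sets $I,J$ with $H_I,H_J\neq\emptyset$ and $|I|+|J|\ge t$.*

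The theorem of Ru and Wong [RW] places the solutions in finitely many unspecified linear subspaces of dimension at most $2d+1-t$. The spans in Theorem 2 obey the same dimension bound, and they are explicit. In Section 4 we also deduce a version of Theorem 1(a) for a class of curves of higher genus.

### Methods and tools

The passage from points of degree $d$ to $\operatorname{Sym}^d\mathbb P^1=\mathbb P^d$ is taken from [L1]. The polygon in Section 2 is modelled on the Nochka diagram, as presented by Vojta [V], and on Harder–Narasimhan filtrations, as used by Faltings and Wüstholz [FW]. As in [HL], we work with intersections of the hyperplanes and not only with single hyperplanes. The main new step is inequality (4), which produces the constant $T(d)$.

For Theorem 1(b) we apply Minkowski's theorem to a space of lacunary polynomials. We verify a stability condition in the spirit of [FW] to show that the resulting points avoid $Z$.

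The deep input is the Schmidt–Schlickewei Subspace Theorem [BG, Chapter 7], in the following two forms. For each $v\in S$ let $\mathcal B_v$ be a basis of the space of linear forms on $k^u$, and let $\epsilon>0$.

**(ST1)** For all $z\in k^u$ outside a finite union of proper subspaces,
$$\sum_{v\in S}\sum_{\ell\in\mathcal B_v}\log\frac{\|z\|_v}{\|\ell(z)\|_v}\le(u+\epsilon)h(z)+O(1).$$
This is trivial for $u=1$.

**(ST2)** If $k=\mathbb Q$, $\infty\in S$ and $u\ge2$, then the nonzero $z\in\mathbb Z^u$ with
$$\prod_{v\in S}\prod_{\ell\in\mathcal B_v}|\ell(z)|_v\le|z|_\infty^{-\epsilon}$$
lie in finitely many proper subspaces of $\mathbb Q^u$.

## 2. A weighted flag

Let $E$ be a vector space of dimension $N\ge2$, and let $\ell_1,\dots,\ell_q\in E$ be nonzero, not necessarily distinct. For a subspace $F\subset E$ put
$$w(F)=\#\{i:\ell_i\in F\}.$$
Then $w(0)=0$ and
$$w(F)+w(G)\le w(F+G)+w(F\cap G). \tag{3}$$

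**Proposition 3.** *Let $\tau\ge T(d)$. Assume:*

* **(H1)** *$w(F)\le d+1-\operatorname{codim}F$ for every subspace $F\ne E$;*
* **(H2)** *$w(F)+w(G)\le\tau$ whenever $E=F\oplus G$ with $F,G\ne0$.*

*Then there are subspaces $0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_\nu=E$ and real numbers $y_1,\dots,y_\nu\ge0$ such that*
$$\sum_jy_j\dim E_j=\tau,\qquad w(F)\le\sum_jy_j\dim(F\cap E_j)\quad\text{for all }F\ne E.$$

*Proof.* Put $w^*(F)=w(F)$ for $F\neq E$, and $w^*(E)=\tau$. Let $\Psi$ be the least concave function on $[0,N]$ with $\Psi(\dim F)\ge w^*(F)$ for all $F$. It is piecewise linear, with $\Psi(0)=0$ and $\Psi(N)=\tau$. For $F\ne E$ we have $w(F)\le d<\tau$. Hence $\Psi\le\tau$, and so $\Psi$ is nondecreasing.

*Step 1. For all subspaces $F,G$,*
$$w^*(F)+w^*(G)\le\Psi(\dim(F+G))+\Psi(\dim(F\cap G)). \tag{4}$$

This is clear if $F$ or $G$ equals $E$, and it follows from (3) if $F+G\ne E$. So suppose that $F,G$ are proper and $F+G=E$. Put $e=\dim(F\cap G)$. If $e=0$, then (4) is (H2).

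Let $e\ge1$. We may assume $\dim F\le\dim G$. Put $\mu=\operatorname{codim}G$, so that $\dim F=\mu+e$. By (H1), both $w(F)$ and $w(G)$ are at most $d+1-\mu$. By concavity,
$$\Psi(e)\ge\frac{e}{\mu+e}\Psi(\mu+e)\ge\frac{w(F)}{\mu+1}.$$
Therefore
$$w(F)+w(G)-\Psi(e)\le\frac{\mu}{\mu+1}w(F)+w(G)\le T_\mu(d)\le\tau=\Psi(N).$$
This proves (4).

*Step 2. The flag.* Let $0=n_0<\dots<n_\nu=N$ be the abscissae of the vertices of the graph of $\Psi$. Let $\sigma_1>\dots>\sigma_\nu\ge0$ be the successive slopes. Each vertex comes from a subspace, so we can choose $E_j$ with $\dim E_j=n_j$ and $w^*(E_j)=\Psi(n_j)$.

Suppose that $c=n_{j-1}-\dim(E_{j-1}\cap E_j)$ is positive. Applying (4) to $E_{j-1}$ and $E_j$ gives
$$\Psi(n_{j-1})-\Psi(n_{j-1}-c)\le\Psi(n_j+c)-\Psi(n_j).$$
The left side exceeds $c\sigma_j$ and the right side is less than $c\sigma_j$, a contradiction. Hence $E_{j-1}\subset E_j$.

Put $\sigma_{\nu+1}=0$ and
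$$y_j=\sigma_j-\sigma_{j+1},\qquad\omega(F)=\sum_{j=1}^\nu y_j\dim(F\cap E_j).$$
Since $\Psi(a)=\sum_jy_j\min(a,n_j)$, we have
$$\omega(G)=\Psi(\dim G)\quad\text{if }E_{j-1}\subset G\subset E_j\text{ for some }j. \tag{5}$$
In particular $\omega(E_j)=w^*(E_j)$ for all $j$, and $\omega(E)=\tau$. Also, for all $F$ and $j$,
$$\omega(F)+\omega(E_j)=\omega(F+E_j)+\omega(F\cap E_j). \tag{6}$$
Indeed, each function $F\mapsto\dim(F\cap E_i)$ satisfies this identity. This is immediate for $i\le j$. For $i>j$ it follows from $(F+E_j)\cap E_i=(F\cap E_i)+E_j$.

*Step 3. The inequality.* Put $\delta=w-\omega$. We must show that $\delta(F)\le0$ for $F\ne E$. Since $\delta(E_j)=0$ for $j<\nu$, (3) and (6) give
$$\delta(F)\le\delta(F\cap E_j)+\delta(F+E_j)\qquad(0\le j<\nu). \tag{7}$$

First we show by induction on $j<\nu$ that $\delta(F)\le0$ for $F\subset E_j$. The case $j=0$ is trivial. For $j\geq1$, we have $\delta(F\cap E_{j-1})\le0$ by induction and $\delta(F+E_{j-1})\le0$ by (5). Now apply (7).

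Next let $F\ne E$ be arbitrary. Let $j\ge1$ be minimal with $F+E_j=E$, and put $G=F+E_{j-1}\ne E$. By (7) and the case just treated, $\delta(F)\le\delta(G)$. We have $G+E_j=E$ and $E_{j-1}\subset G\cap E_j\subset E_j$. Hence (4), (5) and (6) give
$$w(G)+\omega(E_j)\le\Psi(N)+\Psi(\dim(G\cap E_j))=\omega(E)+\omega(G\cap E_j)=\omega(G)+\omega(E_j).$$
Thus $\delta(G)\le0$. ∎

## 3. Proof of Theorem 2

Let $V$ be a $k$-vector space of dimension $N\geq 2$, with a fixed basis defining $\|x\|_v$ and $h(x)$. Let $E=V^*$, and let $\ell_1,\dots,\ell_q\in E$ be nonzero. For $\ell\in E$ put
$$\lambda_{\ell,v}(x)=\log\frac{\|x\|_v}{\|\ell(x)\|_v}.$$
This function is bounded below. If $\ell$ lies in the span of $\{\ell_i:i\in I\}$, the triangle inequality gives
$$\lambda_{\ell,v}(x)\ge\min_{i\in I}\lambda_{\ell_i,v}(x)-O(1). \tag{8}$$

For $x$ outside the kernels of the $\ell_i$, and for $\rho\ge0$, define
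$$F_v(x,\rho)=\operatorname{span}\{\ell_i:\lambda_{\ell_i,v}(x)>\rho\}.$$

**Lemma 4.** *Let $U\subset E$ be a subspace of dimension $u\ge1$, and let $\epsilon>0$. For $x\in V$ outside a finite union of proper subspaces,*
$$\sum_{v\in S}\int_0^\infty\dim\big(F_v(x,\rho)\cap U\big)\,d\rho\le(u+\epsilon)h(x)+O(1).$$

*Proof.* As $\rho$ varies, the spaces $F_v(x,\rho)$ form a chain. Only finitely many chains can occur, so we may restrict to those $x$ that give a fixed chain for each $v\in S$. Choose a basis $\mathcal B_v$ of $U$ that contains a basis of $F\cap U$ for every member $F$ of the chain at $v$. Exclude the kernels of these forms.

By (8), if $\ell\in\mathcal B_v$ lies in $F_v(x,\rho)$, then $\rho\le\lambda_{\ell,v}(x)+O(1)$. Since $\lambda_{\ell,v}$ is bounded below,
$$\int_0^\infty\dim(F_v(x,\rho)\cap U)\,d\rho\le\sum_{\ell\in\mathcal B_v}\lambda_{\ell,v}(x)+O(1).$$

Let $z$ be the image of $x$ under the natural surjection $V\to U^*\cong k^u$. Then $\ell(x)=\ell(z)$ for $\ell\in U$. We have $\|z\|_v\le c_v\|x\|_v$ at all places, with constants $c_v\ge 1$ almost all equal to $1$. Hence $h(z)\le h(x)+O(1)$ and
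$$\sum_{v\in S}\log\frac{\|x\|_v}{\|z\|_v}\le h(x)-h(z)+O(1).$$
Apply (ST1) to $z$. Outside finitely many proper subspaces of $V$, we get
$$\sum_{v\in S}\sum_{\ell\in\mathcal B_v}\lambda_{\ell,v}(x)\le u\big(h(x)-h(z)\big)+(u+\epsilon)h(z)+O(1)\le(u+\epsilon)h(x)+O(1).\qquad∎$$

**Proposition 5.** *Let $\tau\ge T(d)$, assume (H1) and (H2), and let $\epsilon>0$. For $x\in V$ outside a finite union of proper subspaces,*
$$\sum_{v\in S}\sum_{i=1}^q\lambda_{\ell_i,v}(x)\le(\tau+\epsilon)h(x)+O(1).$$

*Proof.* For each $x$ and $v$, some coordinate form $\ell$ has $\lambda_{\ell,v}(x)=0$. So by (8), $F_v(x,\rho)\ne E$ once $\rho$ exceeds a constant independent of $x$. With $E_j$ and $y_j$ as in Proposition 3,
$$\sum_i\lambda_{\ell_i,v}(x)\le\int_0^\infty w(F_v(x,\rho))\,d\rho\le\sum_jy_j\int_0^\infty\dim(F_v(x,\rho)\cap E_j)\,d\rho+O(1).$$
Sum over $v\in S$, and apply Lemma 4 to each $E_j$ with $\epsilon/\sum_j y_j$ in place of $\epsilon$. The result follows because $\sum_j y_j\dim E_j=\tau$. ∎

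*Proof of Theorem 2.* Put $\tau=\max(T(d),\lceil t\rceil-1)$, so that $\tau<t$. Call a solution of (2) *bad* if it lies in none of the spans in the theorem. We show by induction on $\dim V$ that, for every subspace $V\subset k^{n+1}$, the space $\mathbb P(V)$ contains only finitely many bad points.

This is trivial if $\dim V\le1$ or if $\mathbb P(V)$ lies in some $H_i$. Otherwise, let $\ell_i\in E=V^*$ be the restriction of a form defining $H_i$. It is nonzero.

For a subspace $F\ne E$ let $I(F)=\{i:\ell_i\in F\}$. The annihilator $F^\perp\subset V$ is nonzero, and $\mathbb P(F^\perp)\subset H_{I(F)}$. Hence $\operatorname{codim}F-1\le d-w(F)$, which is (H1).

Suppose (H2) fails. Then $E=F\oplus G$ with $F,G\neq0$ and $w(F)+w(G)\ge\lceil t\rceil$. The sets $I=I(F)$ and $J=I(G)$ are disjoint, and $|I|+|J|\ge t$. Since $V=F^\perp\oplus G^\perp$, all of $\mathbb P(V)$ lies in the span of $H_I\cup H_J$. So it contains no bad points.

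Suppose (H2) holds. Apply Proposition 5 with $\tau+\epsilon<t$. Outside finitely many proper subspaces of $V$, the solutions of (2) in $\mathbb P(V)$ have bounded height, so they are finite in number. The induction hypothesis handles the proper subspaces. ∎

## 4. Proof of Theorem 1(a)

It suffices to treat points $P\notin D$ of a fixed degree $e\le d$ over $k$. Identify $\mathbb P^e$ with the projective space of binary forms of degree $e$. Let $H_i$ be the hyperplane of forms vanishing at $P_i$. These hyperplanes are in general position, hence in $d$-subgeneral position.

Let $f_P$ be the irreducible form over $k$ vanishing at $P$, which is unique up to a scalar. By [L1, Lemma 3.3],
$$\sum_im_{H_i,S}(f_P)=e\,m_{D,S}(P)+O(1),\qquad h(f_P)=e\,h(P)+O(1). \tag{9}$$
So if $m_{D,S}(P)\ge t\,h(P)$, then $f_P$ satisfies (2) with a fixed $C$. By Theorem 2, for all but finitely many such $P$ we can write
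$$f_P=F+G.$$
Here $F,G$ are forms of degree $e$ over $k$, with $F(P_i)=0$ for $i\in I$ and $G(P_j)=0$ for $j\in J$. The sets $I,J$ are disjoint and $|I|+|J|\ge t$. Both are nonempty, because $|I|,|J|\le d<t$.

The form $f_P$ has no zero in $D$. Hence $G(P_i)\neq0$ for $i\in I$ and $F(P_j)\ne0$ for $j\in J$. In particular $F$ is nonzero, and it is not proportional to $f_P$. A common factor of $F$ and $G$ divides the irreducible form $f_P$, so $F$ and $G$ are coprime.

Thus $\phi=F/G$ has degree $e$. It has zeros at the $P_i$ for $i\in I$ and poles at the $P_j$ for $j\in J$, and $\phi(P)=-1$. This is (1). ∎

The same argument applies to other curves.

**Corollary 6.** *Let $\mathcal C$ be a smooth, projective, geometrically connected curve over $k$. Let $D=P_1+\dots+P_q$ be a sum of distinct $k$-points, and let $h$ be a height attached to the divisor $P_1$. Suppose that the effective $k$-rational divisors of degree at most $d$ lie in finitely many linear equivalence classes. Then Theorem 1(a) holds for $\mathcal C$, with $k$-morphisms $\phi:\mathcal C\to\mathbb P^1$.*

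The hypothesis holds for every $d$ if the Jacobian has finitely many $k$-points.

*Proof.* We may fix the complete linear system $|L|$, of degree $e\le d$, that contains the sum of the conjugates of $P\notin D$. We may assume $\dim|L|\geq1$. Let $f_P\in H^0(\mathcal C,L)$ cut out this divisor.

No $P_i$ is a base point, so the divisors containing $P_i$ form a hyperplane $H_i\subset|L|$. If $H_I\neq\emptyset$, then
$$\dim H_I=\dim\Big|L-\sum_{i\in I}P_i\Big|\le e-|I|.$$
So the $H_i$ are in $d$-subgeneral position.

The divisor $P_i+\operatorname{Sym}^{e-1}\mathcal C$ on $\operatorname{Sym}^e\mathcal C$ restricts to $H_i$ on $|L|$. It pulls back to $\sum_j\mathrm{pr}_j^*P_i$ on $\mathcal C^e$. Functoriality of heights gives (9), and we obtain $f_P=F+G$ as before. If the sections $F$ and $G$ had a common zero, they would vanish at all conjugates of $P$. Then $F$ would be proportional to $f_P$, which is impossible as before. So $\phi=F/G$ satisfies (1). ∎

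## 5. Proof of Theorem 1(b)

Let $d\ge3$. Then $T(d)>d+1$, so $T(d)=T_\mu(d)$ for some $\mu$ with $1\le\mu<d/2$. Fix this $\mu$ and put
$$s=d+1-\mu,\qquad N=2\mu+1,\qquad r=2N+1,\qquad\tau=T(d)=\frac{sN}{\mu+1}.$$
Note that $s\ge\mu+2$, $2s>d$ and $\tau>s$. Choose a prime $p_0$ with
$$\frac{s\mu}{\mu+1}\log p_0>\tau\log N+drs\log2, \tag{10}$$
and further primes $p_1,\dots,p_r$, so that $p_0,\dots,p_r$ are distinct. For a polynomial $f$, write $|f|_p$ for the largest $p$-adic absolute value of its coefficients, where $p=\infty$ is allowed.

### 5.1. The divisor

We take $D$ to be the set of roots of $g=g_1\cdots g_r$, where
$$g_j=x^s+l_j,\qquad l_j=a_jx+b_j.$$

**Lemma 7.** *The integers $a_j,b_j$ can be chosen so that the following hold.*

1. *Each $g_j$ is Eisenstein at $p_j$, and $p_0^s$ divides $a_1$ and $b_1$.*
2. *The polynomial $g$ has $rs$ distinct roots.*
3. *For any distinct indices $j_1,\dots,j_4$, the cross-ratio*
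$$\frac{(l_{j_3}-l_{j_2})(l_{j_4}-l_{j_1})}{(l_{j_3}-l_{j_1})(l_{j_4}-l_{j_2})}\in\mathbb Q(x)$$
*is nonconstant.*
4. *For any disjoint nonempty sets $I,J$ of roots of $g$,*
$$\sum_{\gamma\in I}\frac1{\Pi'(\gamma)}\ne0,\qquad\text{where }\Pi(x)=\prod_{\gamma\in I\cup J}(x-\gamma).$$

*Proof.* Condition 1 holds on a full residue class in $\mathbb Z^{2r}$, and such a class is Zariski dense in $\mathbb C^{2r}$. So it suffices to show that each other condition holds on a nonempty Zariski open set.

Conditions 2 and 3 are open, the latter because it says that numerator and denominator are linearly independent. Condition 2 holds for $l_j=j$. Condition 3 holds for $l_j=jx+j^2$, since then $l_i-l_j=(i-j)(x+i+j)$.

For condition 4, regard the $a_j,b_j$ as indeterminates. Let $\mathcal R_0=\mathbb C[a_1,b_1,\dots,a_r,b_r]$. Let $\mathcal R$ be the integral extension generated by the roots of $g$ in an algebraic closure of the fraction field. Multiply each sum in condition 4 by the discriminant of $g$, and take the product over all pairs $(I,J)$. The result is a symmetric polynomial in the roots, hence an element of $\mathcal R_0$. We need it to be nonzero. So it suffices to show that each sum is nonzero in the fraction field of $\mathcal R$.

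Fix $\alpha\in I$ and $\beta\in J$. We construct a $\mathbb C$-algebra homomorphism $\chi:\mathcal R\to\mathbb C$ that identifies $\alpha$ with $\beta$ and identifies no other pair of roots.

* Suppose $\alpha,\beta$ are roots of the same $g_i$. Then $a_i=-(\alpha^s-\beta^s)/(\alpha-\beta)$ and $b_i=-\alpha^s-a_i\alpha$ are polynomials in $\alpha,\beta$. By transcendence degree, $\mathcal R_0[\alpha,\beta]$ is a polynomial ring in $\alpha,\beta$ and the $a_j,b_j$ with $j\ne i$. Send $\alpha,\beta$ to $1$. Then $g_i$ becomes $x^s-sx+s-1$, which has exactly $s-1$ distinct roots.
* Suppose $\alpha$ is a root of $g_i$ and $\beta$ is a root of $g_{i'}$, with $i\ne i'$. In the same way, $\mathcal R_0[\alpha,\beta]$ is a polynomial ring in which $\alpha,\beta$ replace the variables $b_i,b_{i'}$. Send $\alpha,\beta$ to $0$, $a_i$ to $1$ and $a_{i'}$ to $2$. Then $g_ig_{i'}$ becomes $(x^s+x)(x^s+2x)$, which has exactly $2s-1$ distinct roots.

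In both cases, send the remaining $g_j$ to $x^s+c_j$ with distinct large constants $c_j$. Extend the homomorphism to $\mathcal R$, which is possible by integrality. Then $\chi(g)$ has exactly $rs-1$ distinct roots, so $\chi$ is as required.

We may now invert all differences of distinct roots other than $\pm(\alpha-\beta)$, and apply $\chi$ to
$$\sum_{\gamma\in I}\frac{\alpha-\beta}{\Pi'(\gamma)}.$$
The term $\gamma=\alpha$ has nonzero image, and all other terms have image zero. So the sum is nonzero. ∎

Fix such integers $a_j,b_j$. Let $k$ be the splitting field of $g$ over $\mathbb Q$, and let $D\subset\mathbb P^1(k)$ be the set of its roots. Let $S$ be the set of places of $k$ above $\infty,p_0,\dots,p_r$.

### 5.2. A space of lacunary polynomials

Let
$$V=\{x^sA+B:\ A,B\in\mathbb Q[x],\ \deg A\le\mu-1,\ \deg B\le\mu\}.$$
This is an $N$-dimensional space of polynomials of degree at most $d$. It contains $1$ and $x^d$.

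For any polynomial $f$, let $R_j(f)$ be its remainder modulo $g_j$. On $V$ we have $R_j(x^sA+B)=B-l_jA$, which has degree at most $\mu$. The kernel of $R_j$ on $V$ is
$$W_j=\{g_jA:\deg A\le\mu-1\}.$$

**Lemma 8.** *If $U\subset V$ is a subspace of dimension $u$ with $0<u<N$, then*
$$\sum_{j=1}^r\dim(U\cap W_j)<\frac{r\mu u}{N}.$$

*Proof.* Put $U_j=U\cap W_j$ and $u_j=\dim U_j$. For this proof, renumber so that $u_1\ge\dots\ge u_r$. Since the $l_j$ are distinct, $W_i\cap W_j=0$ for $i\ne j$. Hence $u_i+u_j\le u$.

We claim that $u_4<u/2$. Otherwise $u_1=\dots=u_4=u/2$ and $U=U_1\oplus U_2$. For $j=3,4$, both projections $U_j\to U_1$ and $U_j\to U_2$ are then bijective. Write $U_j=g_jK_j$, where $K_j$ is a space of polynomials of degree at most $\mu-1$.

A relation $g_jA=g_1A_1+g_2A_2$ among these spaces means that $A=A_1+A_2$ and $l_jA=l_1A_1+l_2A_2$. It gives $(l_j-l_1)A_1=-(l_j-l_2)A_2$. Therefore
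$$(l_j-l_1)K_1=(l_j-l_2)K_2\qquad(j=3,4).$$
So multiplication by the cross-ratio of $l_1,\dots,l_4$ preserves the nonzero finite-dimensional space $K_2$. By the Cayley–Hamilton theorem, this cross-ratio is algebraic over $\mathbb Q$, hence constant. This contradicts Lemma 7(3) and proves the claim.

Thus $u_1+u_2\le u$, $u_3+u_4\le u-1$, and $u_j\le(u-1)/2$ for $j\ge5$. Using $r>2N$ and $u\le N-1$, we get
$$\sum_ju_j\le\frac{r(u-1)}2+1<\frac{r(u-1)}2+\frac{r(N-u)}{2N}=\frac{r\mu u}{N}.\qquad∎$$

For $C,X\ge1$, let $\Sigma(C,X)$ be the set of nonzero $f\in V\cap\mathbb Z[x]$ with
$$|f|_\infty\le CX^{r(\mu+1)/N},\qquad |R_j(f)|_{p_j}\le C/X\quad(1\le j\le r).$$
From now on, implied constants do not depend on $X$ or $f$.

**Lemma 9.** *Fix $C$ and a proper subspace $U\subset V$. Then $U\cap\Sigma(C,X)=\emptyset$ for all sufficiently large $X$.*

*Proof.* We use induction on $u=\dim U$. The case $u=0$ is trivial. Let $u\ge1$, identify $U\cap\mathbb Z[x]$ with $\mathbb Z^u$, and put $u_j=\dim(U\cap W_j)$.

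Let $\mathcal B_\infty$ consist of the coordinate forms. The map $R_j|_U$ has rank $u-u_j$. Choose $u-u_j$ independent coefficients of $R_j|_U$, and complete them by coordinate forms to a basis $\mathcal B_{p_j}$. If $z\in\mathbb Z^u$ corresponds to an element of $\Sigma(C,X)$, then
$$\prod_{v\in\{\infty,p_1,\dots,p_r\}}\ \prod_{\ell\in\mathcal B_v}|\ell(z)|_v\ll X^{ur(\mu+1)/N-\sum_j(u-u_j)}=X^{-\eta}.$$
Here $\eta=r\mu u/N-\sum_j u_j$, which is positive by Lemma 8.

If $u=1$, the product formula bounds the left side below by a positive constant. So $X$ is bounded.

If $u\ge2$ and $X$ is large, then $|z|_\infty\le X^r$, and the left side is at most $|z|_\infty^{-\eta/(2r)}$. By (ST2), $z$ lies in a finite union of proper subspaces of $U$ that does not depend on $X$. Apply the induction hypothesis to these subspaces. ∎

### 5.3. The points

Let $X$ be large, and let $n_j$ be the least integer with $p_j^{n_j}\ge X$. Put $M=\prod_{j=1}^rp_j^{n_j}$, so that $M\ll X^r$. The congruences
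$$f(0)\equiv0\pmod{p_0},\qquad R_j(f)\equiv0\pmod{p_j^{n_j}}\quad(1\le j\le r) \tag{11}$$
define a sublattice of $V\cap\mathbb Z[x]\cong\mathbb Z^N$ of index at most $p_0M^{\mu+1}$. By Minkowski's theorem, it contains a nonzero $f_X$ with
$$|f_X|_\infty\le(p_0M^{\mu+1})^{1/N}. \tag{12}$$
In particular $f_X\in\Sigma(C,X)$ for a fixed $C$.

**Lemma 10.** *For large $X$, the polynomial $f_X$ has degree $d$ and is irreducible over $\mathbb Q$.*

*Proof.* Write $f_X=FG$ in $\mathbb Z[x]$, where $G$ is the product, with multiplicity, of the primitive irreducible factors of degree between $1$ and $s-1$. Since $2s>d$, the polynomial $F$ is either constant or irreducible over $\mathbb Q$. It suffices to prove that $\deg F=d$. The standard bound for factors of integer polynomials gives $|F|_\infty\ll|f_X|_\infty$.

Let $\alpha\in\overline{\mathbb Q}_{p_j}$ be a root of $g_j$. Since $g_j$ is Eisenstein, $|\alpha|_{p_j}=p_j^{-1/s}$. If $Q\in\mathbb Q[x]$ has degree less than $s$, the nonzero terms of $Q(\alpha)$ have distinct absolute values. Hence
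$$p_j^{-1}|Q|_{p_j}\le|Q(\alpha)|_{p_j}\le|Q|_{p_j}.$$
Applying this to the factors of $G$ gives $|G(\alpha)|_{p_j}\ge p_j^{-d}$. Applying it to $R_j(F)$ and $R_j(f_X)$ then gives
$$|R_j(F)|_{p_j}\le p_j|F(\alpha)|_{p_j}\le p_j^{d+1}|f_X(\alpha)|_{p_j}\le p_j^{d+1}/X.$$

Write $F=x^sA+B$ with $\deg B<s$ and $\deg A\le\mu-1$. Then $R_j(F)=B-l_jA$. So for $\mu<i<s$, the coefficient $c_i$ of $x^i$ in $F$ is also the coefficient of $x^i$ in every $R_j(F)$. Therefore
$$|c_i|_\infty\prod_{j=1}^r|c_i|_{p_j}\ll X^{r(\mu+1)/N-r}=X^{-r\mu/N}.$$
For large $X$ this forces the integer $c_i$ to vanish.

Hence $F\in V$, and so $F\in\Sigma(C',X)$ for a fixed $C'$. Lemma 9, applied to $\{f\in V:\deg f<d\}$, shows that $\deg F=d$ for large $X$. ∎

Let $P_X\in\mathbb P^1(\overline{\mathbb Q})$ be a root of $f_X$. Lemma 9, applied to one-dimensional subspaces, shows that $P_X$ leaves every finite set as $X\to\infty$. So there are infinitely many such points, and $P_X\notin D$ for large $X$. It remains to check the three properties in Theorem 1(b) for large $X$. Write $f=f_X$ and $P=P_X$.

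### 5.4. The inequality $m_{D,S}(P)>\tau h(P)$

Let $c\ge1$ be the content of $f$. The set $D$ is stable under $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, and $f$ is irreducible over $\mathbb Q$. Let $p\in\{\infty,p_0,\dots,p_r\}$. Averaging over the embeddings of $k(P)$ into $\overline{\mathbb Q}_p$, we find that the places above $p$ contribute
$$\sum_{g(\alpha)=0}\ \sum_{f(\xi)=0}\log\frac{\max(1,|\alpha|_p)\max(1,|\xi|_p)}{|\alpha-\xi|_p}$$
to $d\,m_{D,S}(P)$. Here $\alpha,\xi\in\overline{\mathbb Q}_p$.

For $p=\infty$, each of the $drs$ terms is at least $-\log2$.

For finite $p$, each term is nonnegative. Since $\alpha$ is integral, Gauss's lemma shows that the inner sum equals $\log(|f|_p/|f(\alpha)|_p)$. We keep only some of the roots $\alpha$.

* For $p=p_j$ with $j\ge1$, keep the $s$ roots of $g_j$. By (11) they satisfy $|f(\alpha)|_p\le p_j^{-n_j}$.
* For $p=p_0$, keep the $s$ roots of $g_1$. By Lemma 7(1) they satisfy $|\alpha|_p\le1/p_0$. So $|f(\alpha)|_p\le1/p_0$ by (11).

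Since $\prod_{j=0}^r|f|_{p_j}\ge1/c$, we obtain
$$d\,m_{D,S}(P)\ge s\log M+s\log p_0-s\log c-drs\log2.$$

On the other hand, $d\,h(P)$ is the logarithm of the Mahler measure of $f/c$. This measure is at most $N|f|_\infty/c$, because $f$ has at most $N$ nonzero coefficients. By (12) and $\tau=sN/(\mu+1)$,
$$d\,\tau h(P)\le s\log M+\frac{s}{\mu+1}\log p_0-\tau\log c+\tau\log N.$$
Subtracting, and using $\tau>s$ and (10), we get
$$d\big(m_{D,S}(P)-\tau h(P)\big)\ge\frac{s\mu}{\mu+1}\log p_0-\tau\log N-drs\log2>0.$$

The same estimate holds if the local heights of $D$ are defined by the single equation $g$, as in [L1, Section 2]. The finite contributions are then unchanged, and the archimedean contribution to $m_{D,S}(P)$ is at least $-\log(rs+1)\ge-rs\log2$.

### 5.5. The degree over $k$

The extension $k/\mathbb Q$ is Galois, so $[k(P):k]$ divides $[\mathbb Q(P):\mathbb Q]=d$. If this degree is less than $d$, it is at most $d/2$. By Wirsing's theorem, all but finitely many points of degree at most $d/2$ satisfy $m_{D,S}(P)<(d+1)h(P)$. Since $\tau>d+1$, Section 5.4 gives $[k(P):k]=d$ for large $X$.

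### 5.6. The points avoid $Z(D,d,d+2,k)$

Suppose that $P\in Z(D,d,d+2,k)$. Then there is a nonconstant $\phi=F/G$, with $F,G\in k[x]$ coprime and of degree at most $d$, such that $\phi(P)\in\mathbb P^1(k)$ and $FG$ vanishes at $d+2$ or more points of $D$.

Some nonzero $k$-linear combination of $F$ and $G$ vanishes at $P$. Since $P$ has degree $d$ over $k$, it follows that $f\in kF+kG$.

Choose disjoint sets $I,J\subset D$ with $|I|+|J|=d+2$, such that $F$ vanishes on $I$ and $G$ vanishes on $J$. Both are nonempty, since each has at most $d$ elements. With $\Pi$ as in Lemma 7(4), define
$$\theta_{I,J}(Q)=\sum_{\gamma\in I}\frac{Q(\gamma)}{\Pi'(\gamma)}.$$
If $\deg Q\le d$, comparing coefficients of $x^{d+1}$ in Lagrange's interpolation formula gives
$$\sum_{\gamma\in I\cup J}\frac{Q(\gamma)}{\Pi'(\gamma)}=0.$$
So $\theta_{I,J}$ kills $G$ as well as $F$. Hence $f$ lies in the $\mathbb Q$-subspace
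$$U_{I,J}=\{Q\in V:\theta_{I,J}(Q)=0\}.$$

This subspace is proper, because $1\in V$ and $\theta_{I,J}(1)\ne0$ by Lemma 7(4). There are only finitely many pairs $(I,J)$. By Lemma 9, $f_X$ lies in none of the $U_{I,J}$ once $X$ is large. Therefore $P_X\notin Z(D,d,d+2,k)$ for large $X$. This completes the proof of Theorem 1. ∎

By (9) and the argument of Section 4, these points also show that Theorem 2 fails for every $t\in(d+1,T(d)]$, already for hyperplanes in general position in $\mathbb P^d$.
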